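\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
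\DeclareMathOperator{\Shaf}{Shaf}

\title[Zariski density of Fano threefolds of genus 12]{Zariski density of Fano threefolds of genus 12 over rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the prime Fano threefolds of genus 12 ($V_{22}$-varieties) over a number field $F$ with good reduction outside $S$ are Zariski dense in their six-dimensional moduli space if and only if $\cO_{F,S}$ has infinitely many units.
In particular, they are dense over $\Z[1/p]$ for every prime $p$, but not over $\Z$.
The obstruction is a non-constant invertible function on the moduli stack, defined over $\Z$.
The density comes from an explicit smooth family over a six-dimensional torus which contains the general $V_{22}$-variety.
\end{abstract}

\maketitle

\section{Introduction}

A Fano threefold is a smooth projective threefold $X$ with $-K_X$ ample.
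Those of Picard rank one form seventeen families, and four of these have $b_3=0$: the projective space, the quadric, the quintic del Pezzo threefold, and the prime Fano threefolds of genus 12, called \emph{$V_{22}$-varieties}.
The first three are rigid, while the last family has six moduli.
Thus $V_{22}$-varieties vary although their cohomology does not, and Faltings' finiteness theorem \cite{Fal} gives no information on how many of them have good reduction outside a given set of primes.

Ito, Kanemitsu, Takamatsu and Tanaka \cite{IKTT} settled this problem for the $V_{22}$-varieties with positive-dimensional automorphism group, which depend on at most one parameter.
This paper treats the whole six-dimensional family.
We determine exactly over which rings of $S$-integers its integral points are Zariski dense.

\subsection{A unit and a torus on the moduli of $V_{22}$-varieties}

We begin with two geometric statements.
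A \emph{$V_{22}$-scheme} is a smooth projective family of $V_{22}$-varieties.

\begin{thm}[Theorem \ref{thm:unit} and Corollary \ref{cor:values}]\label{thm:intro1}
One can attach to every $V_{22}$-scheme $X$ over a ring $R$ a unit $u(X)\in R^\times$ with the following properties.
\begin{enumerate}
\item It depends only on the isomorphism class of $X$ and commutes with base change.
\item Every element of $R^\times$ equals $u(X)$ for some $V_{22}$-scheme $X$ over $R$.
\end{enumerate}
\end{thm}

\begin{thm}[Proposition \ref{prop:family} and Theorem \ref{thm:open}]\label{thm:intro2}
There is a $V_{22}$-scheme over the split torus $\Gm^6$ over $\Z[1/2]$ with the following properties.
\begin{enumerate}
\item A general complex $V_{22}$-variety is one of its fibers.
\item All of its complex fibers have finite automorphism group.
\end{enumerate}
\end{thm}

In particular, the moduli of $V_{22}$-varieties contains Zariski dense entire curves.
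On the other hand, $u$ is constant along complete curves and affine lines, so no chain of such curves joins two general points of the moduli.

\subsection{Arithmetic applications}

Let $F$ be a number field and $S$ a finite set of finite places of $F$.
We write $\Shaf_{F,S}$ for the set of isomorphism classes of $V_{22}$-varieties over $F$ having good reduction at every finite place outside $S$.
Our main result is the following.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro3}
The following are equivalent.
\begin{enumerate}
\item $\Shaf_{F,S}$ is Zariski dense in moduli.
\item The generic fibers of the $V_{22}$-schemes over $\cO_{F,S}$ are Zariski dense in moduli.
\item The group $\cO_{F,S}^\times$ is infinite.
\end{enumerate}
\end{thm}

By Dirichlet's theorem, (3) fails only for $\Z$ and for the rings of integers of imaginary quadratic fields.
Over every other ring of $S$-integers, the analogue of the Shafarevich conjecture for $V_{22}$-varieties is false on every non-empty open subset of the moduli.
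Over $\Z$, all $V_{22}$-schemes lie on the hypersurface $u^2=1$.
As a consequence, for every $p\geq5$ some $V_{22}$-variety over $\F_p$ does not lift to $\Z$ (Corollary \ref{cor:nolift}).

In \cite{IKTT}, finiteness is recovered for the varieties of $\mathbb G_a$-type by requiring all reductions to be of the same type.
This leads its authors to suggest that a modified finiteness statement may hold in general.
Fixing the type of the automorphism group does not suffice.

\begin{thm}[Theorem \ref{thm:finiteaut}]\label{thm:intro4}
There is an integer $N_0\geq2$ such that the $V_{22}$-schemes over $\Z[1/N_0]$ all of whose geometric fibers have finite reduced automorphism scheme are Zariski dense in moduli.
\end{thm}

We do not determine the Zariski closure of $\Shaf_{F,S}$ when $\cO_{F,S}^\times$ is finite.
In particular, we leave open whether the $V_{22}$-schemes over $\Z$ are dense in the hypersurface $u^2=1$.

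\begin{rem}
The Shafarevich conjecture for Fano threefolds was first studied by Javanpeykar--Loughran \cite{JL}.
They proved it for many families by means of the intermediate Jacobian, found counterexamples of higher Picard rank, and asked about Picard rank one \cite[Question 1.6]{JL}.
Further cases are due to Licht \cite{Lic} and to Ito--Kanemitsu--Takamatsu--Tanaka \cite{IKTT7}.

The closest earlier work is \cite{IKTT}.
It answers the question of \cite{JL} negatively, using infinitely many twists of a single complex $V_{22}$-variety, and it constructs a $V_{22}$-scheme over $\Z$.
By \cite[Theorems 1.1 and 1.3]{IKTT}, the members of $\Shaf_{F,S}$ with infinite automorphism group give only finitely many points of the moduli.
For the general problem of describing smooth projective schemes over $\Z$, see \cite{BMP}.

Over $\CC$, Mukai \cite{Muk} described the smooth $V_{22}$-varieties by two open conditions on a plane quartic; Proposition \ref{prop:criterion} is a counterpart of this criterion for nets of alternating forms, valid in all characteristics.
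Singular degenerations of complex $V_{22}$-varieties are studied in \cite{KP} and \cite{KLPZ}.
\end{rem}

\subsection{Methods}

We use Mukai's description of a $V_{22}$-variety as the variety of three-dimensional subspaces isotropic for a net of alternating forms in seven variables.
It is available in positive characteristic by the work of Kanemitsu--Tanaka \cite{KaT}.
We show that the variety is a smooth threefold exactly when two integral invariants $D_1$ and $D_2$ of the net, of degrees $42$ and $21$, do not vanish.
The second is a determinant of the kind introduced by Toeplitz and Strassen (see \cite{Ott}).
The unit of Theorem \ref{thm:intro1} is $u=D_1/D_2^2$.

To produce integral points we must make $D_1$ and $D_2$ units simultaneously.
We attach nets to pairs of binary quintics, and find six parameters in which both invariants become monomials.
It remains to show that these special-looking nets are in fact general.
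A net determines a plane quartic curve, and our family consists of nets written in coordinates adapted to a flex of this curve.
We check that the flex is ordinary, so that it persists under all small deformations of the net.

\subsection{Organization of the paper}

Section \ref{sec:prelim} states the results we quote.
Section \ref{sec:unit} contains the smoothness criterion and the construction of $u$.
In Section \ref{sec:quintics} we construct the family over the torus, and in Section \ref{sec:open} we prove that it contains the general $V_{22}$-variety.
The arithmetic theorems are deduced in Section \ref{sec:shaf}.

\subsection*{Notation and conventions}

\begin{itemize}
\item Rings are commutative. Number fields are regarded as subfields of $\CC$.
\item $\Gr(3,V)$ is the Grassmannian of three-dimensional subspaces of $V$, and $\cU$ is its tautological subbundle.
\item $\Res$ is the resultant of binary forms and $\Pf$ is the Pfaffian.
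\item For a quadratic form in an odd number of variables, $\disc$ is the half-discriminant, that is, half the determinant of the polar bilinear form. It is a polynomial with integer coefficients in the coefficients of the form. Over any field, it is non-zero if and only if the projective quadric is smooth.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

\begin{defn}[{\cite{IKTT}}]
A \emph{$V_{22}$-scheme} over a ring $R$ is a smooth projective $R$-scheme whose geometric fibers are Fano threefolds of Picard rank one and index one with $(-K)^3=22$.
Over a field it is called a \emph{$V_{22}$-variety}.
A $V_{22}$-variety over a number field $F$ has \emph{good reduction} at a finite place $\mathfrak p$ if its base change to the completion $F_{\mathfrak p}$ has a smooth projective model over $\cO_{F,\mathfrak p}$.
\end{defn}

Such a model is automatically a $V_{22}$-scheme \cite[Remark 6.2]{IKTT}.

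\begin{defn}
Let $V=\Z^7$, and let $N=\Z^3$ with standard basis $n_1,n_2,n_3$.
A \emph{net} over a ring $R$ is a linear map
\[
\omega\colon N_R\to{\textstyle\bigwedge^2}V_R^\vee,\qquad n\mapsto\omega_n.
\]
We put $\omega_i=\omega_{n_i}$.
Nets are parametrized by $\cN=\mathbb A^{63}_\Z$, on which $G=\GL(V)\times\GL(N)$ acts.
We denote by $X_\omega\subset\Gr(3,V)_R$ the zero scheme of the section $(\omega_1,\omega_2,\omega_3)$ of $(\bigwedge^2\cU^\vee)^{\oplus3}$.
A net over an algebraically closed field is \emph{degenerate} if $\omega_n$ has rank at most $4$ for some $n\neq0$.
\end{defn}

\subsection{Review of $V_{22}$-varieties}

\begin{thm}\label{thm:mukai}
\begin{enumerate}
\item Every $V_{22}$-variety over an algebraically closed field is isomorphic to $X_\omega$ for some net $\omega$.
\item Let $\omega$ and $\omega'$ be complex nets such that $X_\omega$ and $X_{\omega'}$ are $V_{22}$-varieties. Then every isomorphism $X_\omega\to X_{\omega'}$ is induced by an element of $G(\CC)$ carrying $\omega$ to $\omega'$.
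\end{enumerate}
\end{thm}

In characteristic zero this is Mukai's theorem \cite{Muk}; see also \cite{Sch}, and \cite{BKM1,BKM2} for complete proofs.
Assertion (2) expresses that $\cU|_{X_\omega}$ is the Mukai bundle, which is unique, and that the net is the kernel of $\bigwedge^2H^0(X_\omega,\cU^\vee)\to H^0(X_\omega,\bigwedge^2\cU^\vee)$.
Assertion (1) in positive characteristic is \cite[Theorem 1.2]{KaT}.

\begin{thm}\label{thm:vanishing}
Let $X$ be a $V_{22}$-variety over a field.
Then $-K_X$ is very ample, $h^0(X,-K_X)=14$, $H^i(X,-K_X)=0$ for $i>0$, and $H^2(X,T_X)=0$.
\end{thm}

This is classical in characteristic zero.
In positive characteristic, the very ampleness is \cite[Theorem 1.1]{Tan}.
The vanishings are cases of the Akizuki--Nakano theorem for Fano threefolds \cite{KwT}, since $T_X\simeq\Omega^2_X(-K_X)$.

\begin{defn}
A set $\Sigma$ of $V_{22}$-varieties over a subfield of $\CC$ is \emph{Zariski dense in moduli} if
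\[
\{\omega\in\cN(\CC)\mid X_\omega\simeq X_\CC\text{ for some }X\in\Sigma\}
\]
is Zariski dense in $\cN_\CC$.
\end{defn}

By Theorem \ref{thm:mukai}, this means that $\Sigma$ meets every non-empty open substack of the moduli stack of complex $V_{22}$-varieties.

\section{The discriminant of a net}\label{sec:unit}

\subsection{A smoothness criterion}

\begin{lem}\label{lem:D1}
There is an irreducible homogeneous polynomial $D_1\in\Z[\cN]$ of degree $42$ whose zeros, over any algebraically closed field, are the degenerate nets.
\end{lem}

\begin{proof}
The triples $([n],K,\omega)\in\PP(N)\times\Gr(3,V)\times\cN$ with $K\subset\ker\omega_n$ form a vector bundle over $\PP(N)\times\Gr(3,V)$, which is proper over $\cN$.
So the degenerate nets form an irreducible closed subset of $\cN$ dominating $\Spec\Z$.
In characteristic zero, the forms of rank at most $4$ form a subvariety of $\PP^{20}$ of codimension $3$ and degree $14$ \cite{HT}.
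The degenerate nets are the zeros of its Chow form, which has degree $14$ in each $\omega_i$.
Hence our closed subset is a prime divisor of $\cN$, and we take its equation.
\end{proof}

We fix the sign of $D_1$ arbitrarily.

\begin{defn}
For a net $\omega$, let $\Phi_\omega$ be the quadratic form on $V^3=\Hom(N,V)$ given by
\[
\Phi_\omega(v_1,v_2,v_3)=\omega_1(v_2,v_3)+\omega_2(v_3,v_1)+\omega_3(v_1,v_2).
\]
We put $D_2(\omega)=\disc\Phi_\omega$, a homogeneous polynomial of degree $21$.
We let $\cN^\circ\subset\cN$ be the open subscheme on which $D_1D_2$ is invertible.
\end{defn}

\begin{prop}\label{prop:criterion}
Let $\omega$ be a net over an algebraically closed field.
Then $X_\omega$ is smooth of dimension three at each of its points if and only if $D_1(\omega)D_2(\omega)\neq0$.
\end{prop}

\begin{proof}
We shall use the following observation.
\begin{itemize}
\item[($*$)] If some $\omega_n$ with $n\neq0$ has a kernel of dimension at least two, or if two forms $\omega_n,\omega_{n'}$ with $n,n'$ independent have a common non-zero kernel vector, then $\omega$ is degenerate.
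\end{itemize}
In the first case the rank is even and at most $5$.
In the second case the pencil descends to a six-dimensional space, where its Pfaffian has a zero.

\smallskip
\noindent\textbf{Step A. The singular points of $X_\omega$.}
Call $U\in X_\omega$ \emph{bad} if $X_\omega$ is not smooth of dimension three at $U$.
This means that the differential
\[
\Hom(U,V/U)\to({\textstyle\bigwedge^2}U^\vee)^{\oplus3},\qquad
\phi\mapsto\bigl(\omega_i(\phi a,a')+\omega_i(a,\phi a')\bigr)_i,
\]
is not surjective.
Choose a basis $a_1,a_2,a_3$ of $U$.
A functional on the target has the form $\sum_jm_j\otimes a_{j+1}\wedge a_{j+2}$, with $m_j\in N$ and indices modulo $3$.
It kills the image if and only if $\omega_{m_i}(a_j,\cdot)=\omega_{m_j}(a_i,\cdot)$ for all $i,j$.
Therefore $U$ is bad if and only if there is a non-zero linear map $m\colon U\to N$ with
\begin{equation}\label{eq:m}
\omega_{m(a)}(a',\cdot)=\omega_{m(a')}(a,\cdot)\qquad(a,a'\in U).
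\end{equation}

\noindent\textbf{Step B. The singular points of $\Phi_\omega=0$.}
An element $v\in\Hom(N,V)$ lies in the radical of the polar form of $\Phi_\omega$ if and only if
\begin{equation}\label{eq:v}
\omega_n(v(n'),\cdot)=\omega_{n'}(v(n),\cdot)\qquad(n,n'\in N).
\end{equation}
In this case $c_{ijk}=\omega_i(v_j,v_k)$ is symmetric in $i,j$ and alternating in $j,k$.
So it vanishes when two indices coincide, and the six remaining values equal a single scalar $c$ with $2c=0$.
Then $\Phi_\omega(v)=3c=c$.
Therefore $D_2(\omega)=0$ if and only if \eqref{eq:v} has a non-zero solution whose image is isotropic for the net.

\smallskip
\noindent\textbf{Step C. Non-degenerate nets.}
Suppose that $D_1(\omega)\neq0$.
If $m$ satisfies \eqref{eq:m}, then $\ker m$ lies in the kernel of $\omega_n$ for every $n\in m(U)$.
By ($*$), a non-zero $m$ is an isomorphism.
Likewise, if $v$ satisfies \eqref{eq:v}, then $v(N)$ lies in the kernel of $\omega_n$ for every $n\in\ker v$, so a non-zero $v$ is injective.
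Taking $U=v(N)$ and $m=v^{-1}$, we see that there is a bad point if and only if $D_2(\omega)=0$.

\smallskip
\noindent\textbf{Step D. Degenerate nets.}
Suppose that $D_1(\omega)=0$.
We may assume that $\ker\omega_3$ contains a three-dimensional space $K$.
Every element of $\bigwedge^2K$ is decomposable, so there is a plane $U'\subset K$ isotropic for $\omega_1$ and $\omega_2$.
Its orthogonal with respect to these two forms has dimension at least three.
Hence $U'$ is contained in some $U\in X_\omega$.
A map $m\colon U\to N$ with kernel $U'$ and image spanned by $n_3$ satisfies \eqref{eq:m}, so $U$ is bad.
\end{proof}

\begin{cor}\label{cor:universal}
For every ring $R$ and every $\omega\in\cN^\circ(R)$, the scheme $X_\omega$ is a $V_{22}$-scheme over $R$.
Every $V_{22}$-variety over an algebraically closed field is obtained in this way.
\end{cor}

\begin{proof}
The second assertion follows from Theorem \ref{thm:mukai} (1) and Proposition \ref{prop:criterion}.
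By the Jacobian criterion, the universal zero scheme is smooth and projective over the connected scheme $\cN^\circ$, and one of its complex fibers is a $V_{22}$-variety.
So all geometric fibers are connected threefolds with $b_2=1$ and $(-K)^3=22$.
By adjunction $-K$ is the Pl\"ucker class, which is ample.
The index is one because $22$ is cube-free.
\end{proof}

\subsection{The unit}

The zero sets of $D_1$ and $D_2$ in $\cN_\CC$ are stable under the connected group $G$, so both polynomials are semi-invariant.
The character of a semi-invariant is determined by its restriction to the scalars, hence by the degree.
For the natural action on $N^\vee\otimes\bigwedge^2V^\vee$, it is $\det_V^{-6j}\det_N^{-7j}$ in degree $21j$.
Therefore $D_1/D_2^2$ is a $G$-invariant unit on $\cN^\circ$.

\begin{thm}\label{thm:unit}
There is a rule attaching to each $V_{22}$-scheme $X$ over a ring $R$ an element $u(X)\in R^\times$, invariant under isomorphisms and compatible with base change, such that
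\[
u(X_\omega)=D_1(\omega)/D_2(\omega)^2\qquad(\omega\in\cN^\circ(R)).
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:vanishing}, $H^0(X,-K_X)$ is locally free of rank $14$ and commutes with base change.
The $V_{22}$-schemes together with a basis of this module are parametrized by a scheme $\cH$ of finite type over $\Z$, a $\Gm$-torsor over a locally closed subscheme of the Hilbert scheme of $\PP^{13}$.
Since $H^2(T_X)=0$ on all geometric fibers, $\cH$ is smooth over $\Z$.

Let $Y\to\cN^\circ$ be the $\GL_{14}$-torsor of bases of $H^0(X_\omega,-K)$.
It is an integral scheme, and $Y\to\cH$ is surjective by Corollary \ref{cor:universal}.
So $\cH$ is integral and regular.
By Theorem \ref{thm:mukai} (2), the function $D_1/D_2^2$ is constant on the fibers of $Y(\CC)\to\cH(\CC)$.
As the function fields have characteristic zero, it is the pull-back of a rational function $u$ on $\cH$.

Suppose that the divisor of $u$ is non-zero, and choose a point $h\in\cH$ lying on exactly one of its components.
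Then $u$ or $u^{-1}$ is regular at $h$ and vanishes there.
This is impossible, because $h$ is the image of a point of $Y$ and the pull-back of $u$ is a unit.
Hence $u$ is a unit on $\cH$.
It is $\GL_{14}$-invariant because its pull-back is.
For a $V_{22}$-scheme $X$ over $R$, local choices of a basis therefore give units which glue to an element $u(X)\in R^\times$.
\end{proof}

\section{Nets attached to pairs of binary quintics}\label{sec:quintics}

\subsection{The nets and their discriminants}

Let $E=\Z^2$, with the determinant pairing $[\ ,\ ]$.
We write elements of $N$ as $n=(x,y,z)$ and put $Q=xy-z^2$.
We identify $V$ with $N\oplus E\oplus E$ and write its elements as $v=(e,w_1,w_2)$, where $e=(e_1,e_2,e_3)$.

Let
\[
p=p_0x^2+p_1xy+p_2y^2,\qquad q=q_0x^2+q_1xy+q_2y^2
\]
be quadratic forms with coefficients in $E_R$.
Put $p(n,e)=p_0xe_1+p_1xe_2+p_2ye_2$, and similarly for $q$.
We define a net $\omega^{p,q}$ over $R$ by
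\begin{equation}\label{eq:net}
\begin{split}
\omega^{p,q}_n(v,v')={}&\det(n,e,e')+x[w_1,w_1']+y[w_2,w_2']+z\bigl([w_1,w_2']+[w_2,w_1']\bigr)\\
&+[p(n,e),w_1']+[q(n,e),w_2']-[p(n,e'),w_1]-[q(n,e'),w_2].
\end{split}
\end{equation}
Giving $(p,q)$ is the same as giving the pair of binary quintics
\[
f=(f_1,f_2)=s\,q(s^2,t^2)-t\,p(s^2,t^2).
\]
We also need the ternary quadratic form
\[
\psi(\tau_0,\tau_1,\tau_2)=\tau_0\tau_2-\tau_1^2+[p_\tau,q_\tau],\qquad
p_\tau=\sum p_i\tau_i,\quad q_\tau=\sum q_i\tau_i.
\]

\begin{prop}\label{prop:discriminants}
We have $D_1(\omega^{p,q})=\pm\Res(f_1,f_2)$ and $D_2(\omega^{p,q})=\pm\disc\psi$, with signs independent of $(p,q)$.
\end{prop}

\begin{proof}
We first compute the kernel of $\omega_n=\omega_n^{p,q}$ over an algebraically closed field.
For $n=n_3$ it is spanned by $(n_3,0,0)$.
Suppose that $(x,y)\neq(0,0)$, and let $(e,w_1,w_2)$ be in the kernel.
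Pairing with $(n_3,0,0)$ gives $e=\lambda n+cn_3$.
Pairing with $E\oplus E$ and with $(n,0,0)$ gives
\begin{equation}\label{eq:kernel}
xw_1+zw_2=-\lambda p,\qquad zw_1+yw_2=-\lambda q,\qquad[p,w_1]+[q,w_2]=0.
\end{equation}
The one remaining equation determines $c$.
So the kernel is isomorphic to the space of solutions of \eqref{eq:kernel}.
If $Q(n)\neq0$, this space has dimension one.
Otherwise $n=(s^2,t^2,st)$, and the first two equations imply $\lambda f(s,t)=0$.
The solutions with $\lambda=0$ are $(w_1,w_2)=(tw,-sw)$ with $[f(s,t),w]=0$.
So the kernel has dimension one if and only if $f(s,t)\neq0$.

Thus $D_1(\omega^{p,q})$ and the irreducible polynomial $\Res(f_1,f_2)$ have the same zeros in every characteristic, and $D_1(\omega^{p,q})=\pm\Res(f_1,f_2)^j$ with $j\geq1$.
Insert a coefficient $c_0$ in front of the term $z(e_1e_2'-e_2e_1')$ of \eqref{eq:net}.
The substitution $e\mapsto(\mu e_1,\mu e_2,\mu^{-1}e_3)$ replaces $(c_0,p,q)$ by $(\mu^2c_0,\mu p,\mu q)$ and multiplies $D_1$ by $\mu^{12}$.
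So $D_1(\omega^{p,q})$ has degree at most $12$ in $(p,q)$.
The resultant has degree $10$, whence $j=1$.

For $D_2$, we use the following fact.
If a variable occurs in a quadratic form only through its product with a second variable, then setting both equal to zero removes a hyperbolic plane and changes $\disc$ only by a sign.
Write $v_i=(e_{i1},e_{i2},e_{i3},w_{i1},w_{i2})$.
The variables $e_{13},e_{23},e_{33}$ occur in $\Phi_\omega$ only through
\[
-e_{13}e_{31}-e_{23}e_{32}+e_{33}(e_{11}+e_{22}).
\]
So we may discard them and set $e_{31}=e_{32}=e_{11}+e_{22}=0$.
With $(\tau_0,\tau_1,\tau_2)=(e_{21},e_{22},-e_{12})$, what remains is
\[
\tau_0\tau_2-\tau_1^2+[w_{11},w_{22}]+[w_{21},w_{31}-w_{12}]+[w_{32},w_{12}]+[p_\tau,w_{31}]+[q_\tau,w_{32}].
\]
In the same way we discard $w_{11},w_{22},w_{21}$ and set $w_{12}=w_{31}$.
The form becomes
\[
\psi(\tau)+[w_{32}+p_\tau,\,w_{31}-q_\tau],
\]
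which is the orthogonal sum of $\psi$ and two hyperbolic planes.
\end{proof}

\subsection{A six-parameter family}

\begin{defn}\label{defn:family}
Let
\[
T=\Spec\Z[r,A^{\pm1},B^{\pm1},C^{\pm1},\beta^{\pm1},\gamma^{\pm1},\delta^{\pm1}]/(2r-A+B-C-1),
\]
so that $T_{\Z[1/2]}=\Gm^6$.
Put
\[
r'=r-1,\qquad a=r^2-A,\qquad b=a-C,\qquad\alpha=\frac{1-\delta}{\gamma C^2}.
\]
Then $r'^2-b=B$ and $\delta=1-\alpha\gamma C^2$.
With $\xi=x-ay$ and $\eta=x-by$, define $E$-valued quadratic forms by
\begin{equation}\label{eq:pq}
\begin{gathered}
M=(\xi\eta,\ \gamma\eta^2),\qquad M'=\bigl(\alpha\xi^2,\ \gamma(\alpha\xi\eta+\beta\xi^2)\bigr),\\
p=rM+r'M',\qquad q=M+M'.
\end{gathered}
\end{equation}
We denote by $\Omega\colon T\to\cN$ the morphism given by the net $\omega^{p,q}$.
\end{defn}

\begin{prop}\label{prop:family}
We have
\[
D_1\circ\Omega=\pm A^3BC^8\beta^3\gamma^5,\qquad D_2\circ\Omega=\pm\delta^3.
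\]
In particular, $X_\Omega$ is a $V_{22}$-scheme over $T$.
\end{prop}

\begin{proof}
Substitute $(x,y)=(s^2,t^2)$, and put $\sigma=s-rt$, $\sigma'=s-r't$ and $g=\sigma\eta+\alpha\sigma'\xi$.
Then
\[
f=\sigma M+\sigma'M'=\bigl(\xi g,\ \gamma(\eta g+\beta\sigma'\xi^2)\bigr).
\]
By multiplicativity of the resultant,
\[
\Res(f_1,f_2)=\pm\gamma^5\Res(\xi,\eta g)\Res(g,\beta\sigma'\xi^2)
=\pm\beta^3\gamma^5\Res(\xi,\eta)\Res(\xi,g)^3\Res(g,\sigma').
\]
Here $\Res(\xi,\eta)=C^2$, $\Res(\xi,g)=\Res(\xi,\sigma\eta)=AC^2$, and $\Res(g,\sigma')=\Res(\sigma\eta,\sigma')=\pm B$.
This gives the first formula.

Let $t_0,t_1,t_2$ be the linear forms in $\tau$ obtained from $\xi^2,\xi\eta,\eta^2$ by replacing $(x^2,xy,y^2)$ with $(\tau_0,\tau_1,\tau_2)$.
They form a basis, and $t_0t_2-t_1^2=C^2(\tau_0\tau_2-\tau_1^2)$.
Since $r-r'=1$, we have $[p_\tau,q_\tau]=\gamma(\alpha t_1^2+\beta t_0t_1-\alpha t_0t_2)$.
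Hence
\[
\psi=\delta C^{-2}(t_0t_2-t_1^2)+\beta\gamma\,t_0t_1.
\]
Adding a multiple of $t_1$ to $t_2$ turns this into $\delta(\tau_0\tau_2-\tau_1^2)$, whose half-discriminant is $\pm\delta^3$.
The last assertion follows from Corollary \ref{cor:universal}.
\end{proof}

\begin{cor}\label{cor:values}
Every unit of a ring $R$ is of the form $u(X)$ for a $V_{22}$-scheme $X$ over $R$.
\end{cor}

\begin{proof}
For $\lambda\in R^\times$, take $r=A=B=C=\delta=1$, $\beta=\lambda^2$ and $\gamma=\lambda^{-1}$.
Then $u=\pm\lambda$, with a sign independent of $\lambda$.
\end{proof}

\section{The family contains the general $V_{22}$-variety}\label{sec:open}

In this section we work over $\CC$.

\subsection{The plane quartic of a net}

Let $\omega$ be a non-degenerate net.
The $6\times6$ Pfaffians of $\omega_n$ form a vector $\kappa(n)\in V$, cubic in $n$, which spans $\ker\omega_n$ for every $n\neq0$.
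Any other cubic vector with values in $\ker\omega_n$ is a constant multiple of $\kappa$.

Let $\Pi\subset N$ be a plane with basis $n',n''$, and write
\[
\kappa(\lambda n'+\mu n'')=\sum_{i=0}^3\lambda^{3-i}\mu^i\kappa_i.
\]
For any basis $n',n''$ of $\Pi$, both $\omega_{n'}$ and $\omega_{n''}$ vanish on the pair $(\kappa(n'),\kappa(n''))$.
It follows that the span of the $\kappa_i$ is isotropic for all $\omega_n$ with $n\in\Pi$.
So we can define $P_\omega$ by
\begin{equation}\label{eq:P}
\Pf\bigl(\omega_n(\kappa_i,\kappa_j)\bigr)_{0\leq i,j\leq3}=\det(n',n'',n)^2\,P_\omega(n',n'')\qquad(n\in N).
\end{equation}
A change of basis of $\Pi$ multiplies $P_\omega$ by the fourth power of the determinant.
Thus $P_\omega$ is a quartic form on the dual plane $\PP(N^\vee)$.
It depends polynomially on $\omega$, and the formation of its zero scheme commutes with the action of $G$.
This is the quartic which parametrizes lines on $X_\omega$ in \cite{Muk,Sch}, but we shall not need that interpretation.

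We use the affine coordinates $(\theta,\varepsilon)$ on the dual plane in which $\Pi=\{x=\theta y+\varepsilon z\}$, with the basis $n'=(\theta,1,0)$, $n''=(\varepsilon,0,1)$.
Then $(y,z)$ are coordinates on $\Pi$.
The left-hand side of \eqref{eq:P} equals $P_\omega(\theta,\varepsilon)$ for $n=n_1$, and $\varepsilon^2P_\omega(\theta,\varepsilon)$ for $n=n_3$.
The line $\varepsilon=0$ consists of the planes containing $n_3$.

\begin{lem}\label{lem:restriction}
Suppose that $\omega=\omega^{p,q}$ is non-degenerate.
After multiplying $\kappa$ by a non-zero constant, we have
\begin{equation}\label{eq:kappa}
\kappa(n)=(Qn+cn_3,\ zq-yp,\ zp-xq),
\end{equation}
where $c$ is a cubic form of degree at most one in $z$.
With this normalization,
\[
P_\omega(\theta,0)=-[p(\theta,1),q(\theta,1)].
\]
\end{lem}

\begin{proof}
The equations \eqref{eq:kernel} are solved by $\lambda=Q$, $w_1=zq-yp$ and $w_2=zp-xq$.
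The equation for $c$ is
\[
c\,(ye_1'-xe_2')=[p(n,e'),w_1]+[q(n,e'),w_2].
\]
The right-hand side is linear in $(e_1',e_2')$ and vanishes at $(x,y)$, so $c$ is a polynomial of the stated form.

Now take $\varepsilon=0$, and put $\bar p=p(\theta,1)$ and $\bar q=q(\theta,1)$.
Then $\kappa_3=(-n_3,0,0)$ and $\kappa_2=(-n',0,0)$.
Modulo these two vectors, $\kappa_1$ is $(0,\bar q,\bar p)$ and $\kappa_0$ is $(0,-\bar p,-\theta\bar q)$.
For the form $\omega_1$, the vector $\kappa_3$ is orthogonal to $E\oplus E$, and $\omega_1(\kappa_2,\kappa_3)=1$.
So the Pfaffian is $[-\bar p,\bar q]$.
\end{proof}

\begin{prop}\label{prop:flex}
Let $\omega\in\Omega(T(\CC))$, and normalize $\kappa$ as in \eqref{eq:kappa}.
Then
\[
P_\omega(\theta,0)=-\beta\gamma(\theta-a)^3(\theta-b),\qquad
P_\omega(a,\varepsilon)=-AC^3\gamma\delta\,\varepsilon+O(\varepsilon^2).
\]
In particular, the curve $P_\omega=0$ is smooth at $(a,0)$ and meets its tangent line $\varepsilon=0$ there with multiplicity exactly three.
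\end{prop}

\begin{proof}
The first formula follows from Lemma \ref{lem:restriction} and $[p,q]=[M,M']=\beta\gamma\,\xi^3\eta$.

For the second, put
\[
L_1=ry-z,\quad L_2=x-rz,\qquad L_1'=r'y-z,\quad L_2'=x-r'z,\qquad H_j=\eta L_j+\alpha\xi L_j'.
\]
Then $L_1L_2'-L_2L_1'=Q$.
By \eqref{eq:pq} and \eqref{eq:kappa}, the last two components of $\kappa$ are
\[
w_j=-\bigl(\xi H_j,\ \gamma(\eta H_j+\beta\xi^2L_j')\bigr)\qquad(j=1,2).
\]
We restrict everything to the plane $x=ay+\varepsilon z$.
There
\[
\xi=\varepsilon z,\qquad\eta=Cy+\varepsilon z,\qquad Q=ay^2+\varepsilon yz-z^2,\qquad L_2=ay+(\varepsilon-r)z.
\]

\noindent\textbf{Step A. Reduction to resultants.}
We regard the matrix $(\omega_3(\kappa_i,\kappa_j))$ as an element of the second exterior power of the space of binary cubics in $y,z$.
By \eqref{eq:net}, it equals
\[
xQ\wedge yQ+\gamma\,(\xi H_1\wedge\eta H_2+\xi H_2\wedge\eta H_1)+O(\varepsilon^3),
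\]
where the error consists of the terms involving $\beta$.
This is
\[
-\varepsilon\,\bigl(yQ\wedge zQ+\gamma C\,(yH_1\wedge zH_2+yH_2\wedge zH_1)\bigr)+O(\varepsilon^3).
\]
For quadratic forms $H$ and $H'$, Sylvester's formula reads
\[
yH\wedge zH\wedge yH'\wedge zH'=\Res(H,H')\;y^3\wedge y^2z\wedge yz^2\wedge z^3.
\]
For two forms $J_1,J_2$ of the same degree, let $\langle J_1,J_2\rangle$ be the coefficient of $c_1c_2$ in $\Res(Q,c_1J_1+c_2J_2)$.
Taking the Pfaffian and dividing by $\varepsilon^2$, we obtain
\begin{equation}\label{eq:Pa}
P_\omega(a,\varepsilon)=\gamma C\,\langle H_1,H_2\rangle-\gamma^2C^2\Res(H_1,H_2)+O(\varepsilon^2).
\end{equation}

\noindent\textbf{Step B. The first term.}
From $\Res(Q,l_0y+l_1z)=al_1^2-\varepsilon l_0l_1-l_0^2$ we get
\[
\langle L_1,L_2\rangle=A\varepsilon-r\varepsilon^2,\qquad\Res(Q,\eta)=-C^2+O(\varepsilon).
\]
The forms $L_1,L_2$ have determinant $-A+r\varepsilon$, so they are independent for small $\varepsilon$.
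At each of the two zeros of $Q$, the vector $(L_1',L_2')$ is proportional to $(L_1,L_2)$.
Hence $(H_1,H_2)=(\eta+O(\varepsilon))\,(L_1,L_2)$ at these zeros.
Since $\Res(Q,\cdot)$ is the product of the values at the two suitably normalized zeros,
\[
\langle H_1,H_2\rangle=\bigl(\Res(Q,\eta)+O(\varepsilon)\bigr)\langle L_1,L_2\rangle=-AC^2\varepsilon+O(\varepsilon^2).
\]

\noindent\textbf{Step C. The second term.}
Write $H_1=g_0y^2+g_1yz+g_2z^2$ and $H_2=h_0y^2+h_1yz+h_2z^2$.
Then
\begin{gather*}
(g_0,g_1)=C(r,-1)+O(\varepsilon),\qquad g_2=-(1+\alpha)\varepsilon,\\
(h_0,h_1)=C(a,-r)+O(\varepsilon),\qquad h_2=-(r+\alpha r')\varepsilon+O(\varepsilon^2).
\end{gather*}
Therefore
\[
\Res(H_1,H_2)=(g_0h_2-g_2h_0)^2-(g_0h_1-g_1h_0)(g_1h_2-g_2h_1)=-\alpha AC^3\varepsilon+O(\varepsilon^2).
\]
Substituting in \eqref{eq:Pa} gives $P_\omega(a,\varepsilon)=-AC^3\gamma(1-\alpha\gamma C^2)\,\varepsilon+O(\varepsilon^2)$, as claimed.
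\end{proof}

\subsection{Normal forms}

Below, ``close'' refers to the analytic topology.

\begin{lem}\label{lem:normalform}
Every net $\omega$ close to $\omega^{p,q}$ is carried to a net $\omega^{p',q'}$, with $(p',q')$ close to $(p,q)$, by an element of $G$ which is close to the identity and preserves the line $\CC n_3\subset N$.
\end{lem}

\begin{proof}
We construct coordinates in which $\omega$ has the shape \eqref{eq:net}.
Each choice below can be made close to the standard one.

The form $\omega_3$ has rank six.
Let $b_3$ span its kernel.
The common kernel $V'$ of $\omega_1(b_3,\cdot)$ and $\omega_2(b_3,\cdot)$ has dimension five, and $\omega$ induces a net on $W=V'/\CC b_3$.
Its Pfaffian is a quadratic form on $N$, close to $Q$ for a suitable volume form on $W$.
By completing the square in $z$ and changing $x,y$ linearly, we make it proportional to $Q$.
This preserves the line $\CC n_3$.

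Now $\omega_1$ and $\omega_2$ have rank two on $W$, with complementary kernels $W_2$ and $W_1$ respectively.
The form $\omega_3$ vanishes on $W_1$ and on $W_2$, and pairs them perfectly.
Identify $(W_1,\omega_1)$ with $(E,[\ ,\ ])$, and identify $W_2$ with $E$ by means of $\omega_3$.
Since the Pfaffian is proportional to $Q$, the net on $W$ is now the one in \eqref{eq:net}.

Choose $b_1,b_2\in V$, orthogonal to $V'$ with respect to $\omega_3$, such that
\[
\omega_1(b_2,b_3)=\omega_2(b_3,b_1)=1,\qquad\omega_1(b_1,b_3)=\omega_2(b_2,b_3)=0.
\]
They are unique modulo $b_3$.
By rescaling $b_3$ we achieve $\omega_3(b_1,b_2)=1$.
By adding multiples of $b_3$ to $b_1$ and $b_2$ we achieve $\omega_1(b_1,b_2)=\omega_2(b_1,b_2)=0$.
The net on the span of $b_1,b_2,b_3$ is then $\det(n,e,e')$.

Finally, lift $W$ to the kernel of $\omega_2(b_1,\cdot)$ in $V'$.
Among the functionals $\omega_i(b_j,\cdot)$ on this lift, only $\omega_1(b_1,\cdot)$, $\omega_1(b_2,\cdot)$ and $\omega_2(b_2,\cdot)$ can be non-zero.
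They define $(p_0',q_0')$, $(p_1',q_1')$ and $(p_2',q_2')$.
\end{proof}

\begin{lem}\label{lem:triple}
Let $(p,q)$ be the pair \eqref{eq:pq} attached to a point $\mathbf t\in T(\CC)$.
Let $(p',q')$ be close to $(p,q)$, and suppose that the binary quartic $[p',q']$ has a triple root.
Then an element of $G$ close to the identity carries $\omega^{p',q'}$ to $\Omega(\mathbf t')$ for some $\mathbf t'$ close to $\mathbf t$.
\end{lem}

\begin{proof}
Two operations on pairs are induced by $G$.
The first is the action of $\SL(E)$ on the coefficients.
The second is
\[
(p,q)\mapsto\bigl(\mu^{-1}p(\mu^2x,\mu^{-2}y),\ \mu\,q(\mu^2x,\mu^{-2}y)\bigr);
\]
it comes from multiplying $n$ and $e$ by $\operatorname{diag}(\mu^2,\mu^{-2},1)$ and $(w_1,w_2)$ by $(\mu^{-1},\mu)$.
Note also that $(r,a,b,\alpha,\beta,\gamma)$ identifies $T(\CC)$ with an open subset of $\CC^6$.
In the rest of the proof these letters, and $r'$, $\xi$, $\eta$, denote new quantities, close to those of $\mathbf t$.

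The quartic $[p',q']$ is a multiple of $\xi^3\eta$, with $\xi=x-ay$ and $\eta=x-by$.
By \eqref{eq:pq}, $q$ is non-zero at both roots of $[p,q]$, so $q'$ is non-zero at both roots of $[p',q']$.
Hence there are scalars $r,r'$ with $p'=rq'$ at $\xi=0$ and $p'=r'q'$ at $\eta=0$.
The second operation multiplies $r$ and $r'$ by $\mu^{-2}$, so we may assume $r-r'=1$.
Then
\[
p'-r'q'=\eta\,l,\qquad rq'-p'=\xi\,l'
\]
for $E$-valued linear forms $l,l'$, and $[l,l']$ is a multiple of $\xi^2$.
The linear map $l\colon\CC^2\to E_\CC$ is invertible, since this holds for $\mathbf t$.
Using $\SL(E)$, we may assume $l=(\xi,\gamma\eta)$.
The condition on $[l,l']$ then says that $l'=(\alpha\xi,\gamma(\alpha\eta+\beta\xi))$ for some $\alpha,\beta$.
This is \eqref{eq:pq}.
\end{proof}

\begin{thm}\label{thm:open}
The map
\[
\Theta\colon G(\CC)\times T(\CC)\to\cN(\CC),\qquad(g,\mathbf t)\mapsto g\cdot\Omega(\mathbf t),
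\]
is open.
In particular, it is dominant.
Moreover, $X_{\Omega(\mathbf t)}$ has finite automorphism group for every $\mathbf t\in T(\CC)$.
\end{thm}

\begin{proof}
By equivariance, it suffices to prove openness at $(1,\mathbf t)$.
Let $\omega$ be close to $\Omega(\mathbf t)$.
By Proposition \ref{prop:flex}, near $(a,0)$ the curve $P_\omega=0$ is a graph $\varepsilon=h_\omega(\theta)$ depending holomorphically on $\omega$.
For $\omega=\Omega(\mathbf t)$, the second derivative $h_\omega''$ has a simple zero at $a$.
So for every nearby $\omega$ the curve has a flex close to $(a,0)$, with tangent line close to $\varepsilon=0$.

Applying an element of $\GL(N)$ close to the identity, we may assume that this tangent line is $\varepsilon=0$.
By Lemma \ref{lem:normalform}, we may further assume that $\omega=\omega^{p',q'}$; this step preserves the line $\varepsilon=0$.
By Lemma \ref{lem:restriction}, the quartic $[p',q']$ has a triple root.
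Lemma \ref{lem:triple} now shows that $\omega$ is the image of a point close to $(1,\mathbf t)$.

A one-dimensional torus of scalars in $G$ acts trivially on $\cN$ and on $\Gr(3,V)$.
Let $\overline G$ be the quotient, of dimension $49+9-1=57$.
Then $\Theta$ induces an open holomorphic map $\overline G\times T\to\cN$ between connected manifolds of the same dimension $63$.
Such a map has discrete fibers \cite[\S3.10]{Fis}.
So the stabilizer of $\Omega(\mathbf t)$ in $\overline G$ is finite, and the last assertion follows from Theorem \ref{thm:mukai} (2).
\end{proof}

\section{The Shafarevich problem for $V_{22}$-varieties}\label{sec:shaf}

\subsection{Zariski density}

\begin{thm}\label{thm:main}
Let $F$ be a number field and $S$ a finite set of finite places of $F$.
\begin{enumerate}
\item If $\cO_{F,S}^\times$ is infinite, then the generic fibers of the $V_{22}$-schemes over $\cO_{F,S}$ are Zariski dense in moduli.
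\item We have $u(\Shaf_{F,S})=\cO_{F,S}^\times$. If this group is finite, then $\Shaf_{F,S}$ is not Zariski dense in moduli.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Gamma\subset\cO_{F,S}^\times$ be the subgroup of units congruent to $1$ modulo $2\cO_{F,S}$.
It has finite index, so it is infinite, and $\Gamma^6$ is Zariski dense in $\Gm^6=T_\CC$.
For $(A,B,C,\beta,\gamma,\delta)\in\Gamma^6$, the element $r=(A-B+C+1)/2$ lies in $\cO_{F,S}$.
Thus $\Gamma^6\subset T(\cO_{F,S})$, and by Proposition \ref{prop:family} each point of $\Gamma^6$ gives a $V_{22}$-scheme over $\cO_{F,S}$.
By Theorem \ref{thm:open}, $\Theta(G(\CC)\times\Gamma^6)$ is Zariski dense in $\cN_\CC$.

(2) Let $X\in\Shaf_{F,S}$.
By Theorem \ref{thm:unit}, the element $u(X)\in F^\times$ is a unit in $\cO_{F,\mathfrak p}$ for every $\mathfrak p\notin S$.
So it lies in $\cO_{F,S}^\times$.
Every $S$-unit occurs, by Corollary \ref{cor:values}.
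The same corollary shows that $D_1/D_2^2$ is non-constant on $\cN^\circ_\CC$, so finitely many of its level sets are not Zariski dense.
\end{proof}

\begin{cor}\label{cor:nolift}
Every $V_{22}$-scheme over $\Z$ satisfies $u=\pm1$.
For every prime $p\geq5$, there is a $V_{22}$-variety over $\F_p$ which is not a fiber of any $V_{22}$-scheme over $\Z$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:unit}.
For the second, apply Corollary \ref{cor:values} to an element of $\F_p^\times\setminus\{\pm1\}$.
\end{proof}

\subsection{Reductions with finite automorphism group}

\begin{thm}\label{thm:finiteaut}
There is an even integer $N_0\geq 2$ with the following property.
Whenever $N_0\in\cO_{F,S}^\times$, the $V_{22}$-schemes over $\cO_{F,S}$ all of whose geometric fibers have finite reduced automorphism scheme have generic fibers which are Zariski dense in moduli.
\end{thm}

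\begin{proof}
By semicontinuity, the points of $T$ over which the fiber of $X_\Omega$ has a non-zero global vector field form a closed subset.
By Theorem \ref{thm:open}, this subset does not meet $T_\Q$.
Its image in $\Spec\Z$ is constructible, hence a finite set of primes.
Let $N_0$ be twice their product.
For a geometric point of $T_{\Z[1/N_0]}$, the automorphism scheme of the fiber is of finite type and has zero Lie algebra, so it is finite and reduced.
If $N_0\in\cO_{F,S}^\times$, then $\cO_{F,S}^\times$ is infinite, and the $V_{22}$-schemes constructed in the proof of Theorem \ref{thm:main} (1) are pulled back from $T_{\Z[1/N_0]}$.
\end{proof}

\end{document}
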